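# First Passage outside Slender Absorbing Bodies

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the survival probability $S(t)$ of a particle that diffuses outside an arbitrary absorbing set in $d\ge3$ dimensions whose capacity density $\gamma(r)$ vanishes at large distances. These are exactly the sets for which $S$ is slowly varying. We prove that $-\ln S$ equals Wiener's integral $(d-2)\int^{\sqrt{Dt}}\gamma\,dr/r$, with a remainder controlled by the same integral of $\gamma^{(d-1)/(d-2)}$. This power is optimal, and when the remainder converges we obtain $S$ up to a factor $1+o(1)$. Outside the three-dimensional paraboloid $y=aR^p$ the decay is $(\ln t)^{-p/(2p-2)}$, so the $1/\ln t$ law that was proposed for all $p$ holds only for $p=2$. We also find the time scale inside the logarithm, the exact approach to the escape probability for $d\ge4$, and the limit law of the closest surviving particle in three dimensions.

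## I. Introduction

In three or more dimensions, a diffusing particle misses a bounded absorber forever with positive probability. An absorbing cone, on the other hand, makes the survival probability $S(t)$ decay as a power of time. Between these cases lie infinite bodies that look negligible from far away. The standard example is the generalized paraboloid
$$
y\ge aR^p,\qquad R=\sqrt{x_1^2+\dots+x_{d-1}^2},\qquad p>1. \tag{1}
$$

Inside this body, $S$ is a stretched exponential [1,2]. The exterior problem was studied by Krapivsky and Redner [3]. They argued heuristically that, whatever the value of $p$, $S\sim t^{-1/4}$ in two dimensions, $S\sim(\ln t)^{-1}$ in three, and $S$ has a positive limit for $d\ge4$. In the plane, the limit of $t^{1/4}S$ is now known for every simply connected domain [4].

Several rigorous results bear on $d\ge3$. Wiener's test decides whether $S\to0$ through the divergence of an integral of capacities [5]. Maz'ya made the test quantitative at a finite boundary point, bounding harmonic measure from above by the exponential of a negative multiple of this integral [6,7]. Harmonic functions near regularly shaped singular points were analyzed by Verzhbinskii and Maz'ya [8]. Outside a convex body, $S$ is comparable to a ratio of values of a harmonic function [9].

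Two works are closest to ours. Lawler [10] (see also [11]) estimated escape probabilities for "slowly recurrent" lattice sets by multiplying the probabilities of missing the set in successive shells. He applied this method to half-lines in $\mathbb Z^3$ and to random walk paths in $\mathbb Z^4$. Adelman, Burdzy, and Pemantle [12] studied the two-sided thorn $R\le|y|^{1/p}$ in three dimensions. Their bounds show that the probability of reaching distance $r$ without absorption is of order $(\ln r)^{-p/(p-1)}$, which already indicates that $p$ matters.

Here we turn Wiener's test into an asymptotic formula with the exact constant and an optimal remainder. The formula needs no symmetry, convexity, or smoothness, and it covers every absorber for which $S$ is slowly varying. To our knowledge, no such formula was previously available.

Section II states and proves the general result. In Sec. III we apply it to paraboloids and obtain the leading behavior together with its first correction. Section IV treats the closest surviving particle.

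## II. First passage for diffusion outside a slender trap

Let $d\ge3$ and $N=d-2$. A *trap* is a closed set $K\subset\mathbb R^d$ of positive capacity whose complement $\Omega$ is connected. A Brownian particle $X_t$ with diffusion coefficient $D$ starts at $x\in\Omega$ and first hits $K$ at time $T$, so that $S(x,t)=P_x(T>t)$.

Let $B_r$ be the closed ball of radius $r$ about the origin. Let $c(r)$ be the Newtonian capacity of $K_r=K\cap B_r$, normalized so that $B_r$ has capacity $r^N$. The capacity density and Wiener's integral are
$$
\gamma(r)=\frac{c(r)}{r^N},\qquad W(r)=N\int_1^r\gamma(s)\,\frac{ds}{s}.
$$
We call the trap *slender* if $\gamma(r)\to0$ as $r\to\infty$.

Our main result is that, for every slender trap and every $x\in\Omega$, as $t\to\infty$,
$$
\ln S(x,t)=-W(\sqrt{Dt})+O\!\left(1+\int_1^{\sqrt{Dt}}\gamma(r)^\theta\,\frac{dr}{r}\right),\qquad \theta=\frac{d-1}{d-2}. \tag{2}
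$$
In particular $\ln S\simeq-W(\sqrt{Dt})$ whenever $W$ diverges, where $\simeq$ means that the ratio tends to one. Moreover,
$$
\int_1^\infty\gamma^\theta\,\frac{dr}{r}<\infty\quad\Longrightarrow\quad S(x,t)\simeq h(x)\,e^{-W(\sqrt{Dt})}, \tag{3}
$$
with $h$ positive and harmonic in $\Omega$. Both statements become false if $\theta$ is replaced by any larger number.

To prove these claims we set $D=1$ and use the following classical facts [5,13].

- The probability $V_F(x)$ of hitting a compact set $F$ at a positive time is the potential $\int|x-z|^{-N}e_F(dz)$ of the equilibrium charge $e_F$. This charge sits on $\partial F$ and has total mass $\operatorname{cap}F$.
- $V_F=1$ in the interior of $F$, and quasi-everywhere (q.e., outside a set of zero capacity) on $F$. A charge with bounded potential gives no mass to sets of zero capacity.
- If the potential of a positive charge is at least $1$ q.e. on $F$, then it is at least $V_F$ everywhere. This is the domination principle.
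- Capacity is monotone, and $\operatorname{cap}(F\cup F')+\operatorname{cap}(F\cap F')\le\operatorname{cap}F+\operatorname{cap}F'$.

We write $V_r$ and $e_r$ when $F=K_r$, and $\langle\cdot\rangle_r$ for the average over the sphere of radius $r$. Errors are measured by the smoothed density
$$
g(r)=\int_1^\infty\gamma(rv)\,v^{-3/2}\,dv,
$$
which tends to zero. The definition and the monotonicity of $c$ give
$$
\gamma(r)\le Cg(r),\qquad v^{-N}\le g(rv)/g(r)\le v^{1/2}\quad(v\ge1). \tag{4}
$$
Jensen's inequality and $\gamma\le1$ give
$$
\int_{r_1}^{r_2}g^\theta\,\frac{dr}{r}\le C+C\int_{r_1}^{r_2}\gamma^\theta\,\frac{dr}{r}. \tag{5}
$$
Until the end of Sec. II B, the constants $C$ depend only on $d$. We fix $r_0\ge1$ so that $g$ is as small as these constants require on $[r_0,\infty)$.

### A. The harmonic profile

We first cut the trap off at a large radius $\Lambda$. Let $\nu=e_\Lambda$ and $u=1-V_\Lambda$, and define
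$$
n(r)=\nu(B_r),\qquad m(r)=n(r)/r^N,\qquad M(r)=\langle u\rangle_r .
$$
Let $U_r$ be the potential of the part of $\nu$ that lies in $B_r$. Newton's theorem gives $M(r)=1-\int\max(r,|z|)^{-N}\nu(dz)$. Hence $M$ is locally Lipschitz, with
$$
rM'(r)=Nm(r) \tag{6}
$$
almost everywhere, and
$$
u(x)=M(r)+m(r)-U_r(x)-I_r(x),\qquad I_r(x)=\int_{|z|>r}\left(\frac1{|x-z|^{N}}-\frac1{|z|^{N}}\right)\nu(dz). \tag{7}
$$
By the mean value theorem, $I_r\ge-NJ(r)$ on $B_r$ and $|I_r|\le CJ(r)$ on $B_{r/2}$, where
$$
J(r)=r\int_{|z|>r}\frac{\nu(dz)}{|z|^{N+1}}\le(N+1)\int_1^\infty m(rv)\,\frac{dv}{v^2}. \tag{8}
$$

If $K_r$ were an isolated grounded conductor in the uniform potential $M(r)$, we would have $m=\gamma M$, and (6) would give $\ln M=W+\text{const}$. Equation (6) is the classical Jensen formula, and differential inequalities driven by capacity go back to Maz'ya [6]. Our task is to bound $m-\gamma M$ sharply and on both sides.

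#### 1. A bound on the charge

By reciprocity, $\int U_r\,de_r=\int_{B_r}V_r\,d\nu=n(r)$. Integrating (7) against $e_r$ and using $u\ge0$ therefore gives
$$
m\le\gamma\,(M+m+NJ). \tag{9}
$$

Let $r_*$ be the smallest radius $\ge r_0$ such that $m\le M/(4N)$ on $[r_*,\infty)$. It exists because $m$ is right-continuous, $m\to0$, and $M\to1$. For $r\ge r_*$ and $v\ge1$, Eq. (6) gives $M(rv)\le v^{1/4}M(r)$. Thus $M(r)>0$, and (8) gives $J(r)\le CM(r)$. Now (9) yields
$$
m\le C\gamma M\le M/(8N)\quad\text{on }[r_*,\infty).
$$
Since $n$ is nondecreasing and $M$ is continuous, the inequality $m\le M/(4N)$ persists slightly below $r_*$. Hence $r_*=r_0$.

Inserting $m\le C\gamma M$ into (6) and (8), we find for $r\ge r_0$ and $v\ge1$ that
$$
m(r)+J(r)\le Cg(r)M(r), \tag{10}
$$
$$
1\le \frac{M(rv)}{M(r)}\le v^{1/4},\qquad \frac{M(2r)}{M(r)}\le1+Cg(r). \tag{11}
$$

Equation (7) now gives the first of the bounds
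$$
\sup_{B_r}u\le[1+Cg(r)]M(r),\qquad \big\langle|u-M(r)|\big\rangle_r\le Cg(r)M(r). \tag{12}
$$
The second follows from the first because $u-M(r)$ has zero mean on the sphere.

Equation (7) at radius $2r$ also gives $|u-M(r)|\le Cg(r)M(r)+U_{2r}$ on $B_r$. The kernel $|x|^{-N}$ is locally in $L^q$ for $q=d/(d-1)$, so Minkowski's inequality yields
$$
\|u-M(r)\|_{L^q(B_r)}\le C\,r^{d-1}g(r)M(r). \tag{13}
$$

#### 2. Screening

Let $r_0\le s\le r\le2s\le\Lambda$. Since $u=0$ q.e. on $K_r$, integrating (7) against $e_r$ gives the exact relation
$$
\gamma M-m=-\gamma m+r^{-N}\int_{|z|>r}\left[V_r(z)-\frac{c(r)}{|z|^{N}}\right]\nu(dz).
$$
The region $|z|>4s$ contributes at most $C\gamma(r)J(4s)$ in absolute value. In the region $r<|z|\le4s$, the term with $c(r)$ contributes at most $C\gamma(r)m(4s)$. By (4), (10), and (11),
$$
|\gamma(r)M(r)-m(r)|\le Cg(s)^2M(s)+s^{-N}\Phi(r),\qquad \Phi(r)=\int_{r<|z|\le4s}V_r(z)\,\nu(dz). \tag{14}
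$$

The quantity $\Phi(r)$ measures the screening of $K_r$ by charges just outside $B_r$. It need not be small for every $r$, but it is small on average. To see this we may assume $n(4s)>0$ and define a screening length $\delta$ by
$$
n(4s)\,\delta^{-N}=M(s)/4 .
$$
By (10), $\delta\le Cs\,g(s)^{1/N}\le s$.

Equation (7) at radius $4s$ shows that, q.e. on $K_r$,
$$
U_{4s}\ge M(4s)-CJ(4s)\ge\tfrac34M(s).
$$
Charges outside $B_{r+\delta}$ supply at most $M(s)/4$ of this potential. Thus $U_{r+\delta}\ge M(s)/2$ q.e. on $K_r$, and the domination principle gives
$$
V_r\le 2U_{r+\delta}/M(s)\quad\text{everywhere}. \tag{15}
$$

We now integrate $\Phi$ over $r$, using $V_r\le1$ for $|z|\le r+2\delta$ and (15) otherwise. In the second case, a pair of charges at $z,z'\in B_{4s}$ contributes $|z-z'|^{-N}$ only when $|z'|-\delta\le r<|z|-2\delta$. This interval is empty unless $|z-z'|>\delta$, and its length is at most $|z-z'|$. Since $N\ge1$, the integrated contribution of the pair is at most $\delta^{1-N}$. Therefore
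$$
\int_s^{2s}\Phi\,dr\le2\delta\,n(4s)+\frac{2\delta^{1-N}n(4s)^2}{M(s)}=\frac52\,\delta\,n(4s)\le Cs^{N+1}g(s)^\theta M(s).
$$

Because $\theta\le2$, Eq. (14) now gives $\int_s^{2s}|m/M-\gamma|\,dr/r\le Cg(s)^\theta$. Summing over dyadic intervals and using (6), we obtain for $r_0\le r_1\le r_2\le\Lambda/2$
$$
\left|\ln\frac{M(r_2)}{M(r_1)}-W(r_2)+W(r_1)\right|\le C\int_{r_1}^{2r_2}g^\theta\,\frac{dr}{r}. \tag{16}
$$

#### 3. Removing the cutoff

The functions $u/M(r_0)$ are harmonic in $\Omega$. By (11) and (12) they are bounded by $C(1+|x|)^{1/4}$, uniformly in $\Lambda$. Along a sequence $\Lambda\to\infty$ they therefore converge in $\Omega$ to a harmonic function $h\ge0$. They converge to zero q.e. on $K$, where we set $h=0$. Since $\langle h\rangle_{r_0}=1$ and $\Omega$ is connected, $h>0$ in $\Omega$.

From now on $M(r)=\langle h\rangle_r$. By dominated convergence, (11)–(13) and (16) hold with $h$ in place of $u$.

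Let $\sigma_r$ be the time at which the particle first reaches radius $r\ge|x|$. For $\tau=\sigma_r$ or $\tau=t$, the Markov property expresses $u(x)$ as the expectation of $u(X_\tau)$ on the paths that avoid $K_\Lambda$ up to time $\tau$. Dominated convergence then gives
$$
h(x)=E_x[h(X_{\sigma_r});\,\sigma_r<T]=E_x[h(X_t);\,t<T]. \tag{17}
$$

### B. The survival probability

Fix $x\in\Omega$ and write $S(t)=S(x,t)$, $Q(r)=P_x(\sigma_r<T)$, and $r_x=\max(|x|,r_0)$. Take $r\ge2r_x$.

Seen from radius $r/2$, the exit distribution of $B_r$ is at most a constant times the uniform one. Hence, for any $f\ge0$,
$$
E_x[f(X_{\sigma_r});\,\sigma_r<T]\le C\,Q(r/2)\,\langle f\rangle_r . \tag{18}
$$
Together with (12) and (17), this gives
$$
|M(r)Q(r)-h(x)|\le Cg(r)M(r)Q(r/2). \tag{19}
$$

We next compare $Q(r)$ with $S(r^2)$. A Gaussian average of the kernel obeys $E_z|X_t-z'|^{-N}\le Ct^{-N/2}$, so for every $z$
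$$
P_z(X\text{ visits }K_r\text{ after time }t)\le C\,c(r)\,t^{-N/2}. \tag{20}
$$
The Markov property at time $r^2/4$ then gives
$$
S(r^2)-Q(r)\le P_x(r^2<T\le\sigma_r)\le C\gamma(r)S(r^2/4). \tag{21}
$$

For the opposite direction, start a particle uniformly on the sphere of radius $r$. It hits $K_{4r}$ with probability at most $c(4r)/r^N\le Cg(r)$. To hit the part of $K$ between radii $2^kr$ and $2^{k+1}r$ by time $r^2$, where $k\ge2$, it must first reach radius $2^{k-1}r$ within that time. This has probability at most $C4^{-k}$. From there, the hitting probability is at most $4^N\gamma(2^{k+1}r)\le C2^{k/2}g(r)$. Summing over $k$ gives $\langle P_z(T\le r^2)\rangle_r\le Cg(r)$, so by (18)
$$
Q(r)-S(r^2)\le P_x(\sigma_r<T\le r^2)\le Cg(r)Q(r/2). \tag{22}
$$

Set $Z(r)=M(r)[Q(r)+S(r^2)]$. Equations (19), (21), and (22) combine to give
$$
|M(r)Q(r)-h(x)|+|M(r)S(r^2)-h(x)|\le Cg(r)Z(r/2).
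$$
In particular $Z(r)\le2h(x)+\frac12Z(r/2)$. Both $h(x)$ and the values of $Z$ on $[r_x,2r_x]$ are at most $CM(r_x)$. Iteration therefore gives $Z(r)\le CM(r_x)$ for all $r\ge r_x$, and so
$$
\big|M(\sqrt t)\,S(x,t)-h(x)\big|\le C\,g(\sqrt t)\,M(r_x)\qquad(\sqrt t\ge2r_x). \tag{23}
$$

Equations (5), (16), and (23) prove (2). If $\int^\infty\gamma^\theta dr/r$ converges, then $\ln M-W$ has a finite limit by (5) and (16). Rescaling $h$ by a constant gives (3).

### C. The first correction

Equation (23) has a relative error of order $g$. This whole order is captured by replacing the spherical mean with a Gaussian mean. For every slender trap and fixed $x$,
$$
S(x,t)=\frac{h(x)}{\bar h(t)}\,\big[1+o(g(\sqrt t))\big],\qquad \bar h(t)=\int h(\sqrt t\,z)f(z)\,dz, \tag{24}
$$
where $f(z)=(4\pi)^{-d/2}e^{-|z|^2/4}$.

To prove (24), note that (11) and (23) make $S$ slowly varying: $S(bt)/S(t)\to1$ for each $b>0$. Let $f_t$ be the density of $X_t/\sqrt t$ given $T>t$. For large $t$ it has three properties.

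(i) *It is uniformly bounded.* The Markov property at time $t/4$ gives $f_t\le CS(t/4)/S(t)$.

(ii) *Each of its moments is bounded.* Let $\beta_j(t)=(\int|z|^jf_t\,dz)^{1/j}$ with $j\ge2$. Split $X_t$ into $X_{t/4}$ and an independent increment. Once $S(t/4)\le2S(t)$, Minkowski's inequality gives
$$
\beta_j(t)\le2^{1/j}\left[\tfrac12\beta_j(t/4)+C_j\right],
$$
and this recursion is a contraction.

(iii) *It converges to $f$ in $L^1$.* Conditioning on $T>\epsilon t$ instead of $T>t$ changes probabilities by at most $1-S(t)/S(\epsilon t)$, which tends to zero. Given $T>\epsilon t$, the variable $X_t/\sqrt t$ is a Gaussian increment of duration $1-\epsilon$ plus an independent term. By (ii), that term has mean length $O(\sqrt\epsilon)$. The density of the sum is thus within $O(\sqrt\epsilon)$ of $f$ in $L^1$, and $\epsilon$ is arbitrary.

Now let $\varphi_t(z)=h(\sqrt t\,z)/M(\sqrt t)-1$. By (4), (11), and (13), its norm in $L^q(B_{2^k})$ is at most $C2^{k(d-1/4)}g(\sqrt t)$. Summing over dyadic shells gives
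$$
\|(1+|z|)^{-d}\varphi_t\|_q\le Cg(\sqrt t).
$$
Properties (i)–(iii) imply $\|(1+|z|)^d(f_t-f)\|_d\to0$. Hölder's inequality therefore gives
$$
\int\varphi_tf\,dz=O(g(\sqrt t)),\qquad \int\varphi_t\,(f_t-f)\,dz=o(g(\sqrt t)).
$$
Since $h(x)=S(t)M(\sqrt t)\int(1+\varphi_t)f_t\,dz$ by (17), Eq. (24) follows.

### D. Sharpness

#### 1. Slenderness is necessary

We have seen that a slender trap has a slowly varying $S$. Conversely, suppose that $S(x,t)$ is slowly varying for some trap and some $x$. Property (ii) used nothing else. Hence there is a constant $b$ such that a survivor at a large time $t$ lies in $B_{b\sqrt t}$ with probability at least $\frac12$.

From there it eventually hits $K_{\sqrt t}$ with probability at least $(1+b)^{-N}\gamma(\sqrt t)$. By (20), at least half of this lower bound is attained within a further time $At$, if $A$ is a large constant. Thus
$$
\tfrac14(1+b)^{-N}\gamma(\sqrt t)\le1-\frac{S((1+A)t)}{S(t)}\longrightarrow0,
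$$
and the trap is slender.

#### 2. The exponent $\theta$ is optimal

Take $K=\bigcup_kr_kF_k$, where $F_k$ is a compact subset of $\{\frac12\le|z|\le2\}$ with capacity $c_k=2^{-N}k^{-1/\theta}$.

- For $d=3$, let $F_k$ be a cap of the unit sphere.
- For $d\ge4$, let $F_k$ be a ball of radius $\epsilon_k=c_k^{1/N}$ centered on the unit sphere.

In both cases a particle from the origin hits $F_k$ with probability exactly $c_k$. The full Wiener integral of $F_k$ is $\omega_k=N\int_0^\infty\operatorname{cap}(F_k\cap B_r)\,r^{-N-1}dr$.

Fix the first $k-1$ pieces and let $r_k\to\infty$. By subadditivity, adding the $k$th piece increases $W(\infty)$ by an amount that tends to $\omega_k$. It also multiplies $S(0,\infty)$ by a factor that tends to $1-c_k$. Indeed, avoidance of the old pieces is decided, up to an arbitrarily small probability, before the particle leaves a large fixed ball. From that ball the probability of hitting the new piece tends uniformly to $c_k$.

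We choose $r_k$ inductively so that the errors in $W(\infty)$ and $\ln S(0,\infty)$ are below $2^{-k}$. After each step we pick a time $t_k$ at which $W$ and $\ln S$ for the first $k$ pieces are within $1$ of their limits. We then place all later pieces beyond $\sqrt{t_k}$, and far enough away to change $S(0,t_k)$ by at most a factor of $2$. This gives
$$
\ln S(0,t_k)+W(\sqrt{t_k})=\sum_{j\le k}\big[\omega_j+\ln(1-c_j)\big]+O(1). \tag{25}
$$

We also require $c_kr_k^N\ge\sum_{j<k}c_jr_j^N$, so that $\gamma(r)\le2c_k(r_k/r)^N$ for $r_k/2\le r<r_{k+1}/2$. The trap is then slender, and $\int^\infty\gamma^{\theta'}dr/r\le C\sum_kc_k^{\theta'}<\infty$ for every $\theta'>\theta$. It remains to show that (25) is unbounded.

For $d=3$ we have $\omega_j=c_j$. The summand is at most $-c_j^2/2=-1/(8j)$, so the sum diverges.

For $d\ge4$, let $\chi(s)$ be the capacity of the part of the unit ball below height $s$. After rescaling by $\epsilon_j$, the set $F_j\cap B_{1+\epsilon_js}$ lies between the parts below heights $s-\epsilon_j$ and $s$. Hence
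$$
\omega_j=c_j+Nc_j^\theta\left[\int_{-1}^1\chi(s)\,ds-1+o(1)\right].
$$
The parts below and above height $s\in(-1,1)$ cover the ball and share a disk of positive capacity, so $\chi(s)+\chi(-s)>1$. The bracket therefore has a positive limit. Since $c_j^2=o(c_j^\theta)$ and $\sum c_j^\theta=\infty$, the sum (25) diverges again.

## III. First passage for diffusion outside a paraboloid

Consider a body of revolution $\{y\ge0,\ R\le w(y)\}$. We assume that $w$ is concave, nondecreasing, and positive for $y>0$, with $w(y)/y\to0$. The paraboloid (1) has $w(y)=(y/a)^{1/p}$.

We estimate $c(r)$ by the standard slender-body device of placing a charge on the axis. By reciprocity, a charge $\mathcal Q$ whose potential is at least $\mathcal U$ on $F$ gives $\operatorname{cap}F\le\mathcal Q/\mathcal U$. A charge in the interior of $F$ whose potential is at most $\mathcal U$ on $\partial F$ gives $\operatorname{cap}F\ge\mathcal Q/\mathcal U$.

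### A. Three dimensions

For the paraboloid (1) we shall show that
$$
S(x,t)=h(x)\left[\frac12\ln\frac{t}{t_0}\right]^{-\kappa}\left[1+o\!\left(\frac1{\ln t}\right)\right], \tag{26}
$$
$$
\kappa=\frac{p}{2(p-1)},\qquad Dt_0=e^{\gamma_E}\,(2^pa)^{-2/(p-1)}.
$$
Here $\gamma_E$ is Euler's constant, and $h$ is the harmonic function that vanishes on the paraboloid and has the far field (29) below.

#### 1. The exponent

Let $\lambda=\ln[r/w(r)]$ and $\eta=1/\lambda$, with $r$ large. A unit line density on the axial segment $[-\eta r,(1+\eta)r]$ has potential at least $2\operatorname{arsinh}[\eta r/w(r)]\ge2\lambda-2\ln\lambda$ on $K_r$.

Next take a unit density on the inner segment $[\eta r,(1-\eta)r]$. On the lateral surface above height $\eta r/2$, concavity gives $R\ge\eta w(r)/2$, so the potential there is at most $2\lambda+2\ln\lambda+C$. The rest of $\partial K_r$ is at axial distance at least $\eta r/2$ from the segment, and the potential there is at most $\ln(2\lambda)$. The two comparisons give
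$$
\gamma(r)=\frac1{2\lambda}+O\!\left(\frac{\ln\lambda}{\lambda^2}\right). \tag{27}
$$

For the paraboloid, $\lambda=(1-1/p)\ln r+O(1)$, so
$$
\gamma(r)=\frac{\kappa}{\ln r}+O\!\left(\frac{\ln\ln r}{\ln^2r}\right). \tag{28}
$$
Thus $W(r)-\kappa\ln\ln r$ converges, and so does $\int^\infty\gamma^2dr/r$. By (3), $(\ln t)^\kappa S$ has a finite positive limit. By (16), we may normalize $h$ so that $M(r)\simeq(\ln r)^\kappa$.

Since only capacities enter, three extensions follow.

- Every trap that lies between two coaxial paraboloids with the same $p$ obeys (28). Hence $(\ln t)^\kappa S$ converges to a positive limit for elliptic cross sections and for arbitrarily rough surfaces.
- For finitely many paraboloids with a common apex and different directions, the exponents $\kappa_i$ add. Subadditivity gives the upper bound on $\gamma$. For the lower bound, put density $1/(2\lambda_i)$ on each inner segment and note that it adds only $O(\ln\lambda_i/\lambda_i)$ to the potential on the other bodies. Two opposite paraboloids give the exponent $p/(p-1)$, in agreement with [12].
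- If $w(y)\simeq y/(\ln y)^b$ with $b>0$, then (2) and (27) give $\ln S\simeq-\ln t/(4b\ln\ln t)$.

#### 2. The time scale

Let $r=|x|$, let $\phi$ be the angle from the positive axis, and set
$$
v=\sin^2(\phi/2),\qquad L=\ln\big[(2^pa)^{1/(p-1)}r\big].
$$
On the paraboloid $r\cos\phi=a(r\sin\phi)^p$, which gives $\ln v=-L/\kappa+O(r^{-1/\kappa})$. We claim that, uniformly in $\Omega$ as $r\to\infty$,
$$
h=L^\kappa+\kappa L^{\kappa-1}\ln v+O(L^{\kappa-2}). \tag{29}
$$

On axisymmetric functions,
$$
r^2\nabla^2=\mathcal D+\partial_v\,v(1-v)\,\partial_v,\qquad \mathcal D=\partial_L^2+\partial_L.
$$
The angular operator sends $\ln v$ to $-1$. It sends $\psi(v)=\int_v^1\frac{\ln s}{1-s}\,ds$ to $-\ln v-1$. The function $\psi$ is smooth at $v=1$ and obeys $-\pi^2/6\le\psi\le0$.

We use the barriers
$$
H_\pm=F+G\ln v+\psi\,\mathcal DG,\qquad F=L^\kappa\pm BL^{\kappa-2},\qquad G=F'\pm AL^{\kappa-3}.
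$$
The terms with $\ln v$ cancel in the Laplacian, leaving
$$
\begin{aligned}
r^2\nabla^2H_\pm&=\mathcal DF-G-\mathcal DG+\psi\,\mathcal D^2G\\
&=\big[\mp A+(\psi-1)\kappa(\kappa-1)(\kappa-2)\big]L^{\kappa-3}+O(L^{\kappa-4}).
\end{aligned}
$$
On the paraboloid,
$$
H_\pm=\left[\pm\frac{2B-A}{\kappa}+\kappa(\kappa-1)\psi\right]L^{\kappa-2}+O(L^{\kappa-3}).
$$

Choose $A$ large and then $B$ large. Beyond some radius $r_1$, the functions $\pm H_\pm$ are then superharmonic in $\Omega$ and positive on the paraboloid. Every point of the paraboloid is a regular boundary point, so (17) shows that $h$ vanishes continuously there. For a large constant $C_1$, the functions
$$
\Psi_\pm=\pm(H_\pm-h)+C_1/|x|
$$
are therefore superharmonic in $\Omega\setminus B_{r_1}$ and nonnegative on its boundary.

Stopping the particle on that boundary or at a large radius $s$, and using (18), we get
$$
\Psi_\pm(x)\ge-C\,Q(s/2)\,\langle|H_\pm-h|\rangle_s .
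$$
By Sec. II B, $Q(s/2)=O(1/M(s))$. The average is $o(M(s))$ by (12) and the normalization of $h$. Letting $s\to\infty$ gives $\Psi_\pm\ge0$. Since $|\ln v|=O(L)$ in $\Omega$, this proves (29). The same comparison shows that (29) and the boundary condition determine $h$ uniquely.

On a sphere, $v$ is uniform on $[0,1]$, and the trap covers only a fraction $O(r^{-1/\kappa})$. Averaging (29) thus gives
$$
M=L^\kappa-\kappa L^{\kappa-1}+O(L^{\kappa-2}).
$$
In three dimensions $\int f(z)\ln|z|\,dz=1-\gamma_E/2$. Expanding $M(\sqrt t\,|z|)$ about the value $L_t$ of $L$ at $r=\sqrt t$, we find
$$
\bar h(t)=(L_t-\gamma_E/2)^\kappa\,\big[1+O(L_t^{-2})\big].
$$
Since $g(\sqrt t)=O(1/\ln t)$, Eq. (24) now yields (26).

For $p=2$ the profile is $h=\ln(\xi/\xi_0)$. Here $\xi$ is the distance from the focus minus the height above the focus, and $\xi_0=1/(2a)$. Equation (26) becomes
$$
S=\frac{\ln(\xi/\xi_0)}{\ln\big(2e^{-\gamma_E/2}\sqrt{Dt}/\xi_0\big)}\left[1+o\!\left(\frac1{\ln t}\right)\right].
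$$
This proves the quasi-static formula of Ref. [3] and fixes its matching constant.

### B. Higher dimensions

For $d\ge4$ we place the line density $k_d\,w(y)^{d-3}$ on the axis of the paraboloid, where
$$
\frac1{k_d}=\int_{-\infty}^\infty\frac{ds}{(1+s^2)^{N/2}}=\frac{\sqrt\pi\,\Gamma(\frac{d-3}2)}{\Gamma(\frac{d-2}2)}.
$$
Fix a small $\eta>0$ and let the charge occupy $[0,(1+\eta)r]$. To evaluate its potential at a lateral surface point of height $y\in[\eta r/2,r]$, write the axial coordinate as $y+w(y)s$. Dominated convergence shows that the potential tends uniformly to $1$ as $r\to\infty$. It is larger nearer the axis.

This bounds the capacity of the part of $K_r$ above height $\eta r$. The remaining part lies in a cylinder of length $\eta r$ and radius $w(r)$. A uniform line charge shows that this cylinder has capacity at most $C\eta r\,w(r)^{d-3}$.

For the lower bound, restrict the charge to $[\eta r,(1-\eta)r]$. Its potential is at most $1+o(1)$ on the lateral surface above height $\eta r/2$. It tends to zero on the rest of $\partial K_r$, which is at distance at least $\eta r/2$ from the charge. Letting $\eta\to0$, we obtain $c(r)\simeq k_d\int_0^rw^{d-3}dy$, that is,
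$$
\gamma(r)\simeq\frac{k_d}{N-\mu}\,\big(a^{1/(p-1)}r\big)^{-\mu},\qquad \mu=\frac{(d-3)(p-1)}{p}.
$$

Now $g=O(r^{-\mu})$, and (16) gives $1-M(r)/M(\infty)\simeq N\gamma(r)/\mu$. Since $M$ is bounded and $\mu<d$, dominated convergence lets us insert this into (24). Using $\int|z|^{-\mu}f\,dz=2^{-\mu}\,\Gamma(\frac{d-\mu}2)/\Gamma(\frac d2)$, we arrive at
$$
\frac{S(x,t)}{S(x,\infty)}-1\simeq\frac{\Gamma(\frac{d-2-\mu}2)}{\mu\sqrt\pi\,\Gamma(\frac{d-3}2)}\,\big(4a^{2/(p-1)}Dt\big)^{-\mu/2}. \tag{30}
$$
The amplitude does not depend on the starting point.

Collecting (26) and (30), the time dependence is, up to a constant factor,
$$
S(t)-S(\infty)\sim
\begin{cases}
(\ln t)^{-p/(2p-2)} & d=3,\\[2pt]
t^{-(d-3)(p-1)/(2p)} & d\ge4.
\end{cases}
$$
The shape exponent $p$ is therefore relevant in every dimension above two.

## IV. The closest particle

Let the exterior of a slender trap initially contain a Poisson gas of independent diffusing particles with density $\rho$. Because the absorbing propagator is symmetric, the survivors at time $t$ form a Poisson process with density $\rho S(x,t)$. The distance $\ell$ from the origin to the closest survivor thus obeys
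$$
-\ln P(\ell>r)=\rho\int_{\Omega\cap B_r}S(x,t)\,dx\simeq\rho\,|B_r|\,\frac{M(r)}{M(\sqrt{Dt})}
$$
whenever $r\to\infty$ with $r\le\frac12\sqrt{Dt}$. The last step uses (13) and the uniform estimate (23).

For the three-dimensional paraboloid, the right-hand side is asymptotic to $\frac{4\pi}3\rho r^3(2\ln r/\ln t)^\kappa$. Hence the distance from the apex satisfies, for each $\zeta>0$,
$$
\lim_{t\to\infty}P(\ell>\zeta\ell_t)=e^{-\zeta^3},\qquad
\ell_t=\left(\frac3{4\pi\rho}\right)^{1/3}\left(\frac{3\ln t}{2\kappa\ln\ln t}\right)^{\kappa/3}.
$$
For $p=2$, this scale agrees with the estimate in Ref. [3].

## V. Discussion

Outside a slender trap, the long-time decay is governed by the capacity of the part of the trap that lies within a diffusion length. Wiener's integral, which classically decides only whether absorption is certain, gives the logarithm of the survival probability. Under the optimal summability condition (3), it gives the full time dependence.

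The exponent $\kappa$ also has a heuristic reading, which shows where the projection argument of Ref. [3] needs amending. In the transverse plane the particle sees a disk of radius $R\sim t^{1/(2p)}$. The absorption rate per unit of $\ln t$ is then $1/\ln(t/R^2)=p/[(p-1)\ln t]$, so the growth of the disk does affect the exponent. In addition, the disk is present only when $y>0$, which is half of the time on a logarithmic scale. The factors $p/(p-1)$ and $\frac12$ cancel only for $p=2$. As $p\to\infty$ the exponent tends to $\frac12$, the value that (27) gives for a semi-infinite cylinder.

Two questions remain open. When $\int^\infty\gamma^\theta dr/r$ diverges, the examples of Sec. II D show that Wiener's integral needs a correction, and we have no geometric formula for it. It would also be useful to extend the method to slender perturbations of a cone, where one expects a power law multiplied by a slowly varying factor of the kind found here.
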